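\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A short proof of convergence for an algorithm that recovers potentials from fixed angle scattering data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barcel\'o, Castro, Luque and Vilela proposed an iteration that recovers a small compactly supported potential from fixed angle scattering data. They stated its convergence in $W^{\alpha,2}(\R^d)$ for $d=2,3,4$ and certain $\alpha\le1$. We give an elementary proof, based on Plancherel's theorem and the Cauchy--Schwarz inequality, for all $d\ge3$ and all $\alpha\ge(d-3)/2$. In the remaining case $d=2$ we show that the statement is false: it fails for every potential with nonzero integral. After a small change of the iteration at low frequencies, our proof gives convergence in the plane too.
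\end{abstract}

\section{Introduction and statement of results}

Let $-\Delta+q$ be a Schr\"odinger operator on $\R^d$, $d\ge2$, whose potential has compact support in the ball $B(0,R)$. For $k>0$, let $R_k$ be the outgoing resolvent of the Laplacian, that is, the Fourier multiplier with symbol $(k^2-|\xi|^2+i0)^{-1}$, and let $G_k$ be its convolution kernel. A plane wave with direction $\omega\in S^{d-1}$ produces the field $u\in W^{2,2}_{\rm loc}(\R^d)$ that solves the Lippmann--Schwinger equation
\begin{equation}\label{LS}
u=e^{ik\omega\cdot x}+R_k(qu).
\end{equation}
What is measured in the direction $\theta\in S^{d-1}$ is the \emph{scattering amplitude}
\[
u_\infty(\theta,\omega,k)=\int_{\R^d}e^{-ik\theta\cdot y}q(y)u(y)\,dy.
\]
The fixed angle inverse problem asks for $q$ when $u_\infty$ is known only for $\omega=\pm\theta_0$, where $\theta_0$ is a given direction.

Formal reconstructions from the Born series were studied by Prosser \cite{P}. Stefanov \cite{St} proved uniqueness for small and for generic regular potentials, and Rakesh and Salo \cite{RS} proved it for smooth potentials of any size. Ruiz \cite{Ru} and Mero\~no \cite{M1} studied the recovery of singularities. After the numerical work \cite{BCR}, Barcel\'o, Castro, Luque and Vilela \cite{BCLV} introduced an explicit iteration together with a convergence theorem, from which uniqueness for small rough potentials was deduced in \cite{BCLMRV}. Our purpose is to prove that theorem in a simpler way.

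We first recall the iteration. Every $\xi$ with $\xi\cdot\theta_0\ne0$ has a unique representation
\begin{equation}\label{ewald}
\xi=k(\xi)\big(\theta(\xi)-\omega(\xi)\big),\qquad k(\xi)>0,\quad\theta(\xi)\in S^{d-1},\quad\omega(\xi)\in\{\theta_0,-\theta_0\},
\end{equation}
and $k(\xi)=|\xi|^2/(2|\xi\cdot\theta_0|)\ge|\xi|/2$. With these values of $k,\theta,\omega$, the Born approximation $q_{\theta_0}$ and the terms $\cQ_j$, $j\ge1$, of the Born series are given by
\[
\widehat{q_{\theta_0}}(\xi)=u_\infty(\theta,\omega,k),\qquad
\widehat{\cQ_j(f)}(\xi)=\int_{\R^d}e^{-ik\theta\cdot y}(fR_k)^j\big(fe^{ik\omega\cdot(\cdot)}\big)(y)\,dy.
\]
For the given $R$, fix a smooth function $\phi$ equal to $1$ for $|x|<R$ and to $0$ for $|x|>2R$. For $m,\ell\ge1$ put
\begin{equation}\label{iteration}
\cT_m(f)=\phi q_{\theta_0}-\phi\sum_{j=1}^m\cQ_j(f),\qquad q_{m,1}=0,\qquad q_{m,\ell+1}=\cT_m(q_{m,\ell}).
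\end{equation}

\begin{theorem}\label{main}
Let $d\ge3$ and $\alpha\ge(d-3)/2$. There is $A=A(d,\alpha,R)>0$ with the following property. If $q\in W^{\alpha,2}(\R^d)$ has compact support in $B(0,R)$ and $\|q\|_{W^{\alpha,2}}<A$, then for every $m\ge1$ the limit
\[
q_m=\lim_{\ell\to\infty}q_{m,\ell}
\]
exists in $W^{\alpha,2}(\R^d)$, and
\begin{equation}\label{rate}
\|q_m-q\|_{W^{\alpha,2}}\le\big(A^{-1}\|q\|_{W^{\alpha,2}}\big)^{m+1}\|q\|_{W^{\alpha,2}}.
\end{equation}
In particular, $q_m\to q$ in $W^{\alpha,2}(\R^d)$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BCLV} asserts these two limits for real $q$ in three ranges: $d=2$ and $0<\alpha<1$; $d=3$ and $0<\alpha\le1$; $d=4$ and $2/3<\alpha\le1$. Theorem \ref{main} contains the last two, and allows complex $q$.
\end{remark}

In the first range the assertion is false, however small $A$ is chosen, but it is easily repaired. Let $\Pi$ be the Fourier multiplier whose symbol is the indicator function of $\{|\xi|<\varepsilon\}$. We leave these frequencies out of the update, and set
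\begin{equation}\label{modified}
\widetilde{\cT}_m(f)=\phi\,\Pi f+\phi\,(1-\Pi)\Big(q_{\theta_0}-\sum_{j=1}^m\cQ_j(f)\Big).
\end{equation}

\begin{theorem}\label{plane}
Let $d=2$.
\begin{itemize}
\item[(i)] For every $\alpha\ge0$ there are $\varepsilon,A>0$, depending on $\alpha$ and $R$, such that the conclusions of Theorem \ref{main} hold when $\widetilde{\cT}_m$ replaces $\cT_m$ in \eqref{iteration}.
\item[(ii)] Let $q\in L^2(\R^2)$ be real, with compact support in $B(0,R)$ and $\int q\ne0$. For the unmodified iteration \eqref{iteration}, it is impossible that the limits $q_m$ exist in $L^2$ for all large $m$ and tend to $q$ in $L^2$.
\end{itemize}
\end{theorem}

\begin{remark}
The argument of \cite{BCLV} uses a bound for $R_k$ that is uniform as $k\to0$ (Lemma 2.5 there). In the plane $G_k$ grows like $|\log k|$, a well known source of difficulty in inverse scattering \cite{ER}. A corrigendum \cite{Corr} appeared in 2019, and the published abstract of \cite{BCLMRV}, unlike that of the preprint, omits $d=2$. We have not seen the text of \cite{Corr}, and claim no priority for noticing that the plane is exceptional.
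\end{remark}

The proof in \cite{BCLV} estimates $\widehat{\cQ_j(f)}$ on each Ewald sphere and then integrates in $k$. This requires decay in $k$, which is drawn from weighted $L^p$ resolvent estimates, the Stein--Tomas theorem and product theorems in Sobolev spaces. The remainder of the Born series is treated separately, using Fredholm theory, unique continuation and zero energy asymptotics. None of this is used here. We bound $|\widehat{\cQ_j(f)}(\xi)|^2$ \emph{pointwise} by a convolution of integrable functions in which $k$ does not appear. The dependence of $k$ on $\xi$ then plays no role, and no decay in $k$ is needed. For $d=3$, all we need to know about the resolvent is that $|G_k(x)|=1/(4\pi|x|)$ is locally square integrable.

The closest earlier argument is due to Belti\c t\u a and Melin \cite{BM}. For their backscattering transform in odd dimensions, they truncate in time a multilinear kernel built from the wave group, apply the Cauchy--Schwarz inequality in Fourier space, and reach the same exponent $(d-3)/2$. We apply these two ideas to one resolvent at a time. Mero\~no \cite{M1,M2} uses weighted Cauchy--Schwarz estimates on Ewald spheres, with a spherical integral like the one in Lemma \ref{kernel}. This use of Cauchy--Schwarz is also standard for dispersive equations \cite{Tao}, and truncating $G_k$ is standard in numerical scattering \cite{V}.

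\paragraph{Notation.}
We write $\widehat f(\xi)=\mathcal Ff(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\jp\xi=(1+|\xi|^2)^{1/2}$ and
\[
[f]_\beta(\xi)=(2\pi)^{-d}\jp\xi^{2\beta}|\widehat f(\xi)|^2,\qquad\text{so that}\qquad\|f\|_{W^{\beta,2}}^2=\int_{\R^d}[f]_\beta .
\]
A norm without subscript is that of $W^{\alpha,2}$. We denote by $X^\beta$ the Banach space of complex functions in $W^{\beta,2}(\R^d)$ supported in $\overline{B(0,2R)}$. The conjugated resolvent is
\[
R_{k,\omega}\,g=e^{-ik\omega\cdot x}R_k\big(e^{ik\omega\cdot(\cdot)}g\big)=\big(e^{-ik\omega\cdot(\cdot)}G_k\big)*g.
\]
Unless we say otherwise, constants depend only on $d,\alpha,R$ and the fixed function $\phi$.

Section 2 contains the complete proof of Theorem \ref{main}. Theorem \ref{plane} is proved in Section 3.

\section{Proofs}

Throughout this section $d\ge3$ and $\alpha\ge(d-3)/2$. We first deduce the theorem from one inequality, and then prove that inequality.

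\subsection{Proof of Theorem \ref{main}}

\begin{proposition}\label{key}
There is $C_1>0$ such that, for $\beta\in\{0,\alpha\}$, $f\in X^\alpha$, $g\in X^\beta$, $k>0$ and $\omega\in S^{d-1}$,
\begin{equation}\label{pointwise}
[fR_{k,\omega}\,g]_\beta(\xi)\le C_1^2\,\big([f]_\alpha*[g]_\beta\big)(\xi)\qquad\text{for every }\xi\in\R^d.
\end{equation}
In particular, by integration, the operator $fR_{k,\omega}$ has norm at most $C_1\|f\|$ on $X^\beta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_2\ge1$ bound the norm of multiplication by $\phi$ on $W^{\alpha,2}$. We take
\[
A=\frac1{16\,C_1C_2},\qquad r=\|q\|<A.
\]

\underline{STEP 1}. \emph{The terms of the series.} For $f_0,\dots,f_j\in X^\alpha$ define the multilinear expression
\[
\widehat{\cP_j(f_0,\dots,f_j)}(\xi)=\mathcal F\big(f_jR_{k,\omega}\cdots f_1R_{k,\omega}f_0\big)(\xi),\qquad k=k(\xi),\quad\omega=\omega(\xi).
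\]
By \eqref{ewald}, $\cQ_j(f)=\cP_j(f,\dots,f)$. For any $k$ and $\omega$, $j$ applications of \eqref{pointwise} give
\[
[f_jR_{k,\omega}\cdots f_1R_{k,\omega}f_0]_\alpha(\xi)\le C_1^{2j}\big([f_j]_\alpha*\dots*[f_0]_\alpha\big)(\xi)\qquad\text{for every }\xi.
\]
The right side does not involve $k$ or $\omega$. We may therefore put $k=k(\xi)$, $\omega=\omega(\xi)$ on the left and integrate in $\xi$, which gives
\[
\|\cP_j(f_0,\dots,f_j)\|\le C_1^j\|f_0\|\cdots\|f_j\|.
\]
Hence $\|\cQ_j(q)\|\le(C_1r)^jr$. Changing one argument at a time, we also get
\begin{equation}\label{lip}
\|\cQ_j(f)-\cQ_j(g)\|\le(j+1)(2C_1r)^j\|f-g\|\qquad\text{if }f,g\in X^\alpha,\quad\|f\|,\|g\|\le2r.
\end{equation}

\underline{STEP 2}. \emph{The sum of the series.} If $u\in W^{2,2}_{\rm loc}$, then $qu\in L^2$ by the Sobolev and H\"older inequalities, since $\alpha+2>d/2$. Thus the formulas $v=e^{-ik\omega\cdot x}qu$ and $u=e^{ik\omega\cdot x}(1+R_{k,\omega}v)$ identify the solutions of \eqref{LS} with the solutions $v\in X^0$ of
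\[
v=q+qR_{k,\omega}v.
\]
As $C_1r<1$, there is exactly one, namely $v=\sum_{j\ge0}(qR_{k,\omega})^jq$. This series converges in $X^0$, hence in $L^1$, so its Fourier transform can be computed term by term at each point. Since $u_\infty(\theta,\omega,k)=\widehat v(k(\theta-\omega))$, we obtain
\begin{equation}\label{born}
q_{\theta_0}=q+\sum_{j\ge1}\cQ_j(q),
\end{equation}
where the series converges in $W^{\alpha,2}$ by Step 1.

\underline{STEP 3}. \emph{The fixed point.} The closed ball $\mathcal B=\{f\in X^\alpha:\|f-q\|\le r\}$ contains $q_{m,1}=0$. For $f,g\in\mathcal B$, \eqref{lip} and $j+1\le2^j$ give
\begin{equation}\label{contraction}
\|\cT_m(f)-\cT_m(g)\|\le C_2\sum_{j\ge1}(4C_1r)^j\|f-g\|\le\tfrac13\|f-g\|.
\end{equation}
By \eqref{born} and $\phi q=q$,
\begin{equation}\label{defect}
\|\cT_m(q)-q\|=\Big\|\phi\sum_{j>m}\cQ_j(q)\Big\|\le2C_2(C_1r)^{m+1}r\le\frac r2.
\end{equation}
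So $\cT_m$ maps $\mathcal B$ into itself with Lipschitz constant at most $1/2$, and $q_{m,\ell}$ converges to its fixed point $q_m\in\mathcal B$. Finally,
\[
\|q_m-q\|\le\tfrac12\|q_m-q\|+\|\cT_m(q)-q\|.
\]
Therefore $\|q_m-q\|\le4C_2(C_1r)^{m+1}r\le(r/A)^{m+1}r$, which is \eqref{rate}.
\end{proof}

\subsection{Proof of the key point}

The product $fR_{k,\omega}\,g$ involves $G_k(x)$ only for $|x|\le4R$, so we are free to change the kernel farther out.

\begin{lemma}\label{kernel}
For each $k>0$ there is a compactly supported distribution $K_k$, with bounded Fourier transform, such that $K_k=G_k$ in $B(0,5R)$ and
\begin{equation}\label{kernelbound}
\int_{\R^d}\frac{|\widehat{K_k}(\eta)|^2}{\jp{\eta-\zeta}^{2\alpha}}\,d\eta\le C\qquad\text{for all }k>0,\ \zeta\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
For $d=3$ it suffices to cut off $G_k(x)=-e^{ik|x|}/(4\pi|x|)$ at $|x|=5R$ and apply Plancherel's theorem.

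In general we use the fundamental solution $E_t$ of the wave equation, $\widehat{E_t}(\eta)=\sin(t|\eta|)/|\eta|$. It is supported in $|x|\le t$, and for $|x|<t$ it equals $c_d(t^2-|x|^2)^{-(d-1)/2}$, where $c_d=0$ for odd $d$ (see \cite[Chapter 3, \S5]{Tay}). The identity $(z^2-\rho^2)^{-1}=-\int_0^\infty e^{izt}\rho^{-1}\sin(t\rho)\,dt$, valid for $\operatorname{Im}z>0$, shows that
\[
G_k=-\lim_{\delta\downarrow0}\int_0^\infty e^{i(k+i\delta)t}E_t\,dt.
\]
Put $T=10R$. In $B(0,5R)$ we then have $G_k=K_k:=K'+K''$, where
\[
K'=-\int_0^Te^{ikt}E_t\,dt,\qquad K''(x)=-c_d\,\mathbf 1_{\{|x|<5R\}}\int_T^\infty\frac{e^{ikt}\,dt}{(t^2-|x|^2)^{(d-1)/2}}.
\]
The last integral converges absolutely because $d\ge3$. Thus $K''$ is bounded uniformly in $k$, and it satisfies \eqref{kernelbound} by Plancherel's theorem.

Next, $\widehat{K'}(\eta)=-h(|\eta|)/|\eta|$ with $h(\rho)=\int_0^Te^{ikt}\sin(t\rho)\,dt$. In particular $|\widehat{K'}|\le T^2/2$. By Newton's theorem, the mean of $|\eta-\zeta|^{2-d}$ over the sphere $|\eta|=\rho$ is $\max(\rho,|\zeta|)^{2-d}\le\rho^{2-d}$. By Jensen's inequality, the mean of $|\eta-\zeta|^{3-d}$ is then at most $\rho^{3-d}$. Since $\jp{\eta-\zeta}^{-2\alpha}\le|\eta-\zeta|^{3-d}$, polar coordinates and Plancherel's theorem for the sine transform give
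\[
\int_{\R^d}\frac{|\widehat{K'}(\eta)|^2}{\jp{\eta-\zeta}^{2\alpha}}\,d\eta\le|S^{d-1}|\int_0^\infty|h(\rho)|^2\,d\rho=|S^{d-1}|\,\frac{\pi T}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In $B(0,3R)$ we have $R_{k,\omega}\,g=(e^{-ik\omega\cdot(\cdot)}K_k)*g$, and this convolution belongs to $L^2(\R^d)$. Hence, for every $\xi$,
\[
\mathcal F(fR_{k,\omega}\,g)(\xi)=(2\pi)^{-d}\int_{\R^d}\widehat f(\xi-\eta)\,\widehat{K_k}(\eta+k\omega)\,\widehat g(\eta)\,d\eta.
\]
By the Cauchy--Schwarz inequality,
\[
[fR_{k,\omega}\,g]_\beta(\xi)\le\big([f]_\alpha*[g]_\beta\big)(\xi)\,\int_{\R^d}\frac{\jp\xi^{2\beta}}{\jp{\xi-\eta}^{2\alpha}\jp\eta^{2\beta}}\,|\widehat{K_k}(\eta+k\omega)|^2\,\frac{d\eta}{(2\pi)^d}.
\]
Since $\jp\xi\le2\max(\jp{\xi-\eta},\jp\eta)$, for both values of $\beta$ the weight in the last integral is at most $4^\alpha(\jp{\xi-\eta}^{-2\alpha}+\jp\eta^{-2\alpha})$. We conclude by \eqref{kernelbound} with $\zeta=\xi+k\omega$ and $\zeta=k\omega$.
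\end{proof}

\begin{remark}
We have used nothing about $k(\xi)$, $\theta(\xi)$ and $\omega(\xi)$ except their measurability and the relation $\xi=k(\theta-\omega)$. So Theorem \ref{main} also holds for backscattering data, where $k=|\xi|/2$ and $\theta=-\omega=\xi/|\xi|$.
\end{remark}

\section{The two-dimensional case}

For $d=2$ we have $G_k(x)=-\frac i4H_0^{(1)}(k|x|)$. The Hankel function $H^{(1)}_0$ is bounded on $[1,\infty)$, and $H^{(1)}_0(z)-\frac{2i}\pi\log z$ extends continuously to $[0,\infty)$ (see \cite[\S\S10.8, 10.17]{NIST}). In particular,
\begin{equation}\label{log}
\|G_k\|_{L^2(B(0,5R))}\le C\big(1+\log_+(1/k)\big).
\end{equation}

\subsection{Proof of Theorem \ref{plane}(i)}

For $f\in X^\alpha$ and $\varepsilon\le1$ we have $\|\Pi f\|\le C\varepsilon\|f\|_{L^1}\le C\varepsilon\|f\|$. Fix $\varepsilon$ so small that $\|\phi\,\Pi f\|\le\frac16\|f\|$.

By \eqref{log} and Plancherel's theorem, Lemma \ref{kernel} holds for $k\ge\varepsilon/2$ with $K_k=\mathbf 1_{\{|x|<5R\}}G_k$. So Proposition \ref{key} holds for these $k$. Since $k(\xi)\ge|\xi|/2$, Steps 1 and 2 of the proof of Theorem \ref{main} apply in the region $|\xi|\ge\varepsilon$. They give the same bounds for $(1-\Pi)\cQ_j$, and the identity \eqref{born} with $1-\Pi$ applied to every term. Consequently
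\[
\widetilde{\cT}_m(q)-q=\phi\sum_{j>m}(1-\Pi)\cQ_j(q).
\]
Thus $\widetilde{\cT}_m$ satisfies the bound in \eqref{defect}, and it satisfies \eqref{contraction} with constant $\frac13+\frac16=\frac12$. The rest of Step 3 is unchanged.\hfill$\Box$

\subsection{Proof of Theorem \ref{plane}(ii)}

The cause of the failure is that $\int_0^1|\log k|^jk\,dk=j!/2^{j+1}$ grows faster than any geometric sequence. We must check that no cancellation hides this growth. Below, $f$ ranges over a bounded neighbourhood of $q$ in $X^0$ on which $a=\int f$ satisfies $|a|\ge\frac12|\int q|$. Constants may depend on $q$, but not on $f$.

\underline{STEP 1}. \emph{Reduction to a scalar sum.} Fix $\psi\in C_0^\infty(B(0,R))$ with $\int\psi=1$, and let
\begin{equation}\label{Ij}
I_j(f)=\int\cQ_j(f)\,\psi=(2\pi)^{-2}\int\widehat{\cQ_j(f)}(\xi)\,\widehat\psi(-\xi)\,d\xi.
\end{equation}
On $X^0$ we have $\|fR_{k,\omega}\,g\|_{L^2}\le\|f\|_{L^2}\|G_k\|_{L^2(B(0,5R))}\|g\|_{L^2}$. By \eqref{log} and $k(\xi)\ge|\xi|/2$, each $I_j$ therefore comes from a bounded multilinear form on $X^0$, and is continuous.

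Suppose that the limits $q_m$ exist and tend to $q$ in $L^2$. We test \eqref{iteration} against $\psi=\phi\psi$ and let $\ell\to\infty$. This gives
\begin{equation}\label{bounded}
\sum_{j=1}^mI_j(q_m)=\int(q_{\theta_0}-q_m)\psi=O(1)\qquad\text{as }m\to\infty.
\end{equation}
We will show that the left side is unbounded.

\underline{STEP 2}. \emph{Low energies.} Let $k=e^{-s}$ with $s\ge1$. The behaviour of $H_0^{(1)}$ at the origin gives
\[
e^{-ik\omega\cdot x}G_k(x)=-\frac1{2\pi}\big(s+\kappa_{s,\omega}(x)\big).
\]
Here $\kappa_{s,\omega}$ is bounded in $L^2(B(0,4R))$. As $s\to\infty$ it converges in that space, uniformly in $\omega$, to $\kappa(x)=c_0-\log|x|$ for some $c_0\in\mathbb C$. Put $p=f/a$, so that $\int p=1$. On $X^0$,
\[
fR_{k,\omega}=-\frac{as}{2\pi}\Big(P+\frac Ls\Big),\qquad Pg=p\int g,\qquad Lg=p\,(\kappa_{s,\omega}*g),
\]
and $P$ and $L$ are uniformly bounded. Setting $g_n=(P+L/s)^np$, we get
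\begin{equation}\label{low}
\widehat{\cQ_j(f)}(\xi)=a\Big(-\frac{as}{2\pi}\Big)^j\,\widehat{g_j}(\xi)\qquad\text{when }k(\xi)=e^{-s},\quad\omega(\xi)=\omega.
\end{equation}
Since $P^2=P$, the operator $P$ has norm one for the equivalent norm $\|Pg\|_{L^2}+\|g-Pg\|_{L^2}$. Hence
\begin{equation}\label{upper}
\|g_n\|_{L^2}\le C(1+C_3/s)^n\qquad\text{for all }n\ge0.
\end{equation}

In particular $g_n=O(1)$ in $L^2$ for $n\le3s$. The numbers $b_n=\int g_n$ satisfy $b_0=1$ and
\[
g_{n+1}=b_np+\frac1sLg_n,\qquad b_{n+1}=b_n+\frac1s\int Lg_n.
\]
For $n\le3s$, these relations first give $g_n=b_np+O(1/s)$. Inserting this in the second one gives $b_{n+1}=(1+\tau/s)b_n+O(1/s^2)$, where $\tau=\int Lp$. It follows that
\begin{equation}\label{asymptotic}
g_j=e^{\tau j/s}p+O(1/s)\quad\text{in }L^2,\qquad j\le3s.
\end{equation}
Note that $\tau\to\tau_0:=(\int q)^{-2}\int q\,(\kappa*q)$ as $s\to\infty$ and $f\to q$.

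\underline{STEP 3}. \emph{Factorial growth.} The region $k(\xi)>e^{-1}$ contributes $O(C^j)$ to \eqref{Ij}. Writing $s=-\log k(\xi)$ and using \eqref{low} elsewhere, we obtain
\begin{equation}\label{IJ}
I_j(f)=\frac a{2\pi}\Big(-\frac a{4\pi}\Big)^jj!\,J_j(f)+O(C^j),\qquad
J_j(f)=\frac{2^{j+1}}{4\pi\,j!}\int_{s\ge1}s^j\,\widehat{g_j}(\xi)\,\widehat\psi(-\xi)\,d\xi.
\end{equation}
The set $\{\xi:k(\xi)<k\}$ consists of two disjoint discs of radius $k$. So the map $\xi\mapsto s$ carries Lebesgue measure to $4\pi e^{-2s}ds$, and the weight in $J_j$ becomes the probability density
\[
\gamma_j(s)=\frac{2^{j+1}}{j!}\,s^je^{-2s},\qquad s>0,
\]
which has mean $(j+1)/2$ and variance $(j+1)/4$.

By \eqref{upper}, the part of $J_j$ where $s$ lies in a set $S$ is at most $C\int_S\gamma_j(s+C_3)\,ds$ in absolute value. Thus $|J_j(f)|\le C$, and by Chebyshev's inequality the part where $|s-j/2|>j^{2/3}$ is $O(j^{-1/3})$. In the remaining part $j/s\to2$ and $|\xi|\le2e^{-s}\to0$, uniformly as $j\to\infty$. So \eqref{asymptotic} gives
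\[
J_j(f)\to e^{2\tau_0}\ne0\qquad\text{as }j\to\infty,\quad f\to q.
\]

Now take $f=q_m$ with $m$ large, and let $\lambda=|\int q_m|/(4\pi)$, which stays bounded away from zero. By \eqref{IJ} there are $c,C>0$, independent of $m$ and $j$, such that
\[
|I_m(q_m)|\ge c\,m!\,\lambda^m,\qquad|I_j(q_m)|\le C\,j!\,\lambda^j\quad(j\ge1).
\]
Since $j!\le(m-1)!/(m-j)!$ for $1\le j<m$, we have $\sum_{j=1}^{m-1}j!\,\lambda^j\le(m-1)!\,\lambda^me^{1/\lambda}$. Therefore
\[
\Big|\sum_{j=1}^mI_j(q_m)\Big|\ge m!\,\lambda^m\Big(c-\frac{Ce^{1/\lambda}}m\Big)\longrightarrow\infty,
\]
which contradicts \eqref{bounded}.\hfill$\Box$

\end{document}
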